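\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Stack}{\mathcal S}
\newcommand{\Rich}{\mathcal R}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Cech}{\check Cech}
\DeclareMathOperator{\DCech}{Del\check Cech}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Homology of a Union of Balls in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard route to the homology of $n$ balls in $\R^d$ leads through their Delaunay triangulation, which can have order $n^{\lceil d/2\rceil}$ simplices. We prove that in $\R^3$ this cost can be avoided: for balls of arbitrary radii given by $O(\log n)$-bit integers, the homology of the union can be computed in randomized time $O(n^{2-\delta})$, for an absolute constant $\delta>0$. In every even dimension $d\ge4$ it cannot be avoided: assuming the Strong Exponential Time Hypothesis, counting the voids of $n$ congruent balls takes time $n^{d/2-o(1)}$.
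\end{abstract}

\maketitle

\section{Introduction}

Computing the topology of a union of balls is a basic task in topological data analysis and in the modeling of molecules. The \v Cech complex has the right homotopy type but is too large to be built, so one works inside the Delaunay triangulation \cite{Ede95}. Bauer and Edelsbrunner \cite{BE} explained this reduction by discrete Morse theory: the \v Cech complex collapses to the Delaunay--\v Cech complex, and further to the Delaunay and Wrap complexes. It is natural to ask how far the reduction can go. In $\R^3$, the Betti numbers can be as large as a constant times $n^2$ \cite{EP}, so no sequence of collapses leads to a complex of subquadratic size. The answer consists of only three integers, however, and the question remains whether one has to build a complex to find them.

\subsection{Results}
We answer this question in dimension three and in all even dimensions from four on, and the two answers are opposite. To our knowledge, no subquadratic algorithm was previously known for the number of tunnels or voids in $\R^3$, even for congruent balls.

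\begin{theorem*}[Subquadratic Homology Theorem]
There is an absolute constant $\delta>0$ such that the following holds for every fixed $C$. Given $n$ balls in $\R^3$ whose center coordinates and squared radii are integers of absolute value at most $n^C$, the homology groups of their union can be computed in time $O(n^{2-\delta})$, by a randomized algorithm that is correct with probability at least $1-1/n$.
\end{theorem*}

In particular, the algorithm can count quadratically many voids without visiting most of them. In $\R^4$, the Delaunay triangulation has the same worst-case size as in $\R^3$, but no such algorithm is to be expected. We write SETH for the Strong Exponential Time Hypothesis for randomized algorithms.

\begin{theorem*}[Even Dimension Theorem]
Let $k\ge2$ and $\varepsilon>0$. Unless SETH fails, no algorithm counts the voids of a union of $n$ congruent balls in $\R^{2k}$, given by $O(\log n)$-bit integers, in time $O(n^{k-\varepsilon})$.
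\end{theorem*}

The Delaunay triangulation yields this count in time $O(n^k)$ \cite{Chazelle}, so the exponent is tight. Under SETH, three is thus the only dimension in which the Delaunay triangulation can be quadratic while the homology takes truly subquadratic time.

The algorithm rests on two geometric facts. First, all but a subquadratic number of Delaunay tetrahedra lie deep inside \emph{grids}, which are joins of two paths. Second, the Delaunay--\v Cech complex cannot draw a large checkerboard on a grid, the obstruction being a linking number. Most of a grid is therefore described by comparing one number per row with one number per column, and the topology of such a pattern can be read off the two sequences. Our constant $\delta$ depends on a Ramsey number and is very small; we do not optimize it.

\subsection{Related work}
The quadratic bound in $\R^3$ comes from the algorithm of Delfinado and Edelsbrunner \cite{DE}. The number of components alone can be found faster; for congruent balls this follows from the spanning tree algorithm in \cite{AESW}. Edelsbrunner and Parsa \cite{EPa} reduce matrix rank to the Betti numbers of an explicitly given complex, and Kolbe and Mayr \cite{KM} extend this to approximate barcodes. These reductions do not give bounds that grow with the size of the Delaunay triangulation. Our lower bound places the centers near the vertices of a regular simplex, an idea taken from the odd-dimensional examples of Edelsbrunner and Pach \cite{EP}.

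We obtain the grids from a bound on edge-disjoint triangles in a $4$-polytope. Families of such triangles in $\R^3$ were studied by K\'arolyi and Solymosi \cite{KS}, and Nevo, Santos, and Wilson \cite{NSW} constructed $4$-polytopes that deviate from a grid in order $n^{3/2}$ places. Erickson \cite{Eri} used depth orders to bound the size of Delaunay triangulations of small spread. The exclusion of checkerboards is modeled on the impossibility of perfect weavings of lines \cite{PPW} and on the work on depth cycles \cite{CEG,AS}, although the proof is different. Connectivity in implicitly given grids is familiar from the weak Fr\'echet distance, which is hard under SETH in general but easy for continuous curves on a line \cite{BOS}. Our Threshold Lemma is a relative of the easy case.

\subsection{Outline}
Section~\ref{sec:background} fixes notation and collects tools. Section~\ref{sec:grids} proves that most Delaunay tetrahedra lie in grids, and Section~\ref{sec:inside} computes the topology inside a grid. Section~\ref{sec:algorithm} assembles the algorithm. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:discussion} lists open questions.

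\section{Background}\label{sec:background}

\subsection{Complexes}
We denote a ball by its center $x$ and write $w_x$ for its squared radius. It consists of the points $z$ at which $\pi_x(z)=\|z-x\|^2-w_x$ is at most zero. For a finite set $X$ of balls, $\Cech(X)$ consists of the subsets $Q$ with a common point, that is, with $\mu(Q)\le0$, where
\begin{equation}\label{eq:mu}
\mu(Q)=\min_z\max_{x\in Q}\pi_x(z)
=\max_\lambda\Big(\sum_{x\in Q}\lambda_x(\|x\|^2-w_x)-\Big\|\sum_{x\in Q}\lambda_x x\Big\|^2\Big)
\end{equation}
and $\lambda$ ranges over the probability vectors on $Q$. The \v Cech complex is homotopy equivalent to the union of the balls. By Helly's Theorem, it is determined by its simplices with at most $d+1$ vertices.

Until Section~\ref{sec:lower}, we have $d=3$. The polyhedron
\[
P(X)=\{(z,t)\in\R^4\mid t\le\pi_x(z)-\|z\|^2\text{ for all }x\in X\}
\]
has faces that project to those of the weighted Voronoi diagram. Its dual is the weighted Delaunay triangulation, $\Del(X)$, whose simplices are the lower faces of the convex hull of the lifted points $(x,\|x\|^2-w_x)$. It has $O(n^2)$ simplices. We call a Delaunay simplex \emph{black} if its balls have a common point and \emph{white} otherwise. The black simplices form the Delaunay--\v Cech complex, $\DCech(X)$. Its advantage for us is that the color of a simplex depends on its own vertices only.

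\begin{theorem}[Collapsing Theorem {\cite[Theorem 5.10]{BE}}]
If $X$ is in general position, then $\Cech(X)$ collapses to $\DCech(X)$.
\end{theorem}

We close $\Del(X)$ to a $3$-sphere by coning its boundary to a new vertex, $\infty$, and we color the new simplices white. The \emph{white graph} has the white tetrahedra as nodes and the white triangles as arcs. By Alexander duality, the homology of $\DCech(X)$ is free, and $\beta_2+1$ is the number of components of the white graph. Since $\beta_1=\beta_0+\beta_2-\chi$, it suffices to compute this number, the Euler characteristic $\chi$, and $\beta_0$.

\subsection{General position}
In addition to the general position of \cite[Definition 4.2]{BE}, which makes any four centers affinely independent, we require that any five lifted points be affinely independent and that different Voronoi vertices have different first coordinates. These conditions hold if certain $n^{O(1)}$ non-zero polynomials of bounded degree do not vanish. For integer data bounded by $n^C$ and $|Q|\le4$, the value $\mu(Q)$ is a rational number with denominator $n^{O(1)}$. Hence, all positive values exceed $2g$ for some $g=n^{-O(1)}$. We add $g$ to all squared radii and then perturb the data at random on a sufficiently fine grid of mesh $n^{-O(1)}$. By \eqref{eq:mu}, the \v Cech complex does not change, and by the Schwartz--Zippel Lemma, the result is in general position with probability at least $1-1/n$. After rescaling, the data are again integers bounded by $n^{O(1)}$. We assume general position from now on, and we count arithmetic operations at unit cost.

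\subsection{Tools}
A semi-algebraic set has \emph{bounded complexity} if it is described by $O(1)$ polynomials of degree $O(1)$. Such a set has $O(1)$ components, its projections have bounded complexity, and the ambient space has a partition into $O(1)$ contractible sets of bounded complexity, each inside or outside the given set \cite{BPR}.

\begin{lemma}[Partition Lemma]\label{lem:partition}
For every semi-algebraic relation $\Gamma\subseteq\R^p\times\R^q$ there is $c>0$ such that the following holds for all sets $P\subseteq\R^p$ and $Q\subseteq\R^q$ of at most $N$ points.
\begin{enumerate}[(i)]
\item In time $O(N^{2-c})$, we can partition $\Gamma\cap(P\times Q)$ into products $P_i\times Q_i$ with $\sum_i(|P_i|+|Q_i|)=O(N^{2-c})$.
\item If $P\times Q\subseteq\Gamma$, then there are $P'\subseteq P$ and a set $\Delta\subseteq\R^q$ of bounded complexity with $|P'|\ge c|P|$, $|Q\cap\Delta|\ge c|Q|$, and $P'\times\Delta\subseteq\Gamma$.
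\end{enumerate}
\end{lemma}

Both parts are standard. They follow by linearizing the polynomials and applying the simplicial partition theorem \cite{Mat92}; for (ii), see also \cite{APPRS,CS}. Part (i) allows us to count the related pairs, in total or for each point, and to find the components of the bipartite graph they define. We refer to this as \emph{batching}. For example, batching gives $\beta_0$ in time $O(n^{2-c})$.

\begin{lemma}[Query Lemma {\cite{Mat93,Chan}}]\label{lem:query}
Let $P$ be an intersection of $n$ half-spaces in $\R^4$, $n\le m\le n^2$, and $\varepsilon>0$. After preprocessing in time $O(m^{1+\varepsilon})$, a linear function can be minimized over the intersection of $P$ with an affine subspace in expected time $O(n^{1+\varepsilon}/\sqrt m)$.
\end{lemma}

One such query moves from a Delaunay tetrahedron to a neighbor across a given triangle.

\section{Grids}\label{sec:grids}

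We show that a $4$-polytope with small integer coordinates has few edge-disjoint triangles, and we deduce the grid structure from this bound. We begin with a special configuration of triangles in $\R^3$.

\subsection{Stacks}
Write a point $x\in\R^3$ as $(y(x),z(x))$, in which $y=(y_1,y_2,y_3)$ are barycentric coordinates in the horizontal plane and $z$ is the height. A non-vertical triangle $t$ lies on the graph of an affine function $L_t$ of $y$, and we set $\varphi_x(t)=L_t(y(x))-z(x)$.

\begin{definition}[Stack]
An \emph{$(\eta,M)$-stack} is a set $\Stack$ of pairwise edge-disjoint triangles such that
\begin{enumerate}[(a)]
\item for $j=1,2,3$, each triangle has a vertex whose barycentric coordinates are within $\eta$ of the unit vector $e_j$;
\item $\Stack$ has a total order in which $t<t'$ implies $L_t\le L_{t'}$ on the intersection of the projections of $t$ and $t'$;
\item $1/M\le|\varphi_x(t)|\le M$ whenever $t\in\Stack$ and $x$ is a vertex of some triangle in $\Stack$ but not of $t$.
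\end{enumerate}
\end{definition}

We write $A,B,C$ for the three classes of vertices in (a). Let $\kappa_A$ be the maximum of $|\varphi_a(t)|$ over $a\in A$ and $t\in\Stack$, and define $\kappa_B$ and $\kappa_C$ likewise. Every subset of a stack is a stack, with values of $\kappa$ that are no larger.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $m$ be a large integer, $\eta\le m^{-3}$, and $\Stack$ a stack with $0<\kappa_A\le\kappa_B\le\kappa_C$. Then $\Stack$ has a partition into stacks such that each part has its product $\kappa_A\kappa_B\kappa_C$ smaller by a factor $\Omega(m)$, and each vertex in $B\cup C$ occurs in $O(\log m)$ parts. The implied constants are absolute.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Fix $t_0\in\Stack$, use barycentric coordinates with respect to its projection, and subtract $L_{t_0}$ from all heights. The vertices remain within $O(\eta)$ of the unit vectors, and $|z(x)|\le\kappa_B$ for $x\in A\cup B$. Write $L_t(y)=\alpha_ty_1+\beta_ty_2+\gamma_ty_3$. The coefficients are the values $\varphi_x(t)$ at the vertices of $t_0$, so $|\alpha_t|,|\beta_t|\le\kappa_B$ and $|\gamma_t|\le\kappa_C$. If $c\in C$ is a vertex of $t'$, then
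\begin{equation}\label{eq:c}
\varphi_c(t)=(L_t-L_{t'})(y(c))=\gamma_t-\gamma_{t'}+O(\eta\kappa_C),
\end{equation}
which implies $\max_t|\gamma_t|\ge\kappa_C/3$. For $x\in A\cup B$, we have $\varphi_x(t)=\gamma_ty_3(x)+O(\kappa_B)$. Therefore $y_3(x)=O(\rho)$, with $\rho=\kappa_B/\kappa_C$. Set
\[
u_t=\gamma_t/\kappa_C,\quad v_t=\beta_t/\kappa_B,\quad
\sigma_b=y_3(b)/\rho,\quad \tau_b=z(b)/\kappa_B .
\]
All four are $O(1)$, and for $b\in B$ we get
\begin{equation}\label{eq:b}
\varphi_b(t)/\kappa_B=v_t+\sigma_bu_t-\tau_b+O(\eta).
\end{equation}

\emph{Order.} For a large constant $\lambda$, the point $(\lambda\eta,\lambda\eta,1-2\lambda\eta)$ lies in the projection of every triangle. Evaluating there shows that $u_{t'}\ge u_t+1/m$ implies $t<t'$. Next, let $t<t'$ have vertices $b,b'\in B$, and set $\sigma=\max\{\sigma_b,\sigma_{b'}\}$. Consider the point with $y_1=\lambda\eta$ and $y_3=\rho(\sigma+\lambda'\eta)$, for a constant $\lambda'$ much larger than $\lambda$. It lies in both projections. Indeed, the $BC$-sides have $y_1=O(\eta)$, the $AC$-sides have $y_2=O(\eta)$, and at $y_1=\lambda\eta$ the $AB$-sides have $y_3\le\rho(\sigma+O(\lambda\eta))$. Evaluating at this point gives
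\begin{equation}\label{eq:mono}
v_t+\sigma u_t\le v_{t'}+\sigma u_{t'}+O(\eta).
\end{equation}

\emph{Windows.} Cut $[-1,1]$ into $2m$ \emph{windows} of length $1/m$, numbered in order, and place $t$ in the window that contains $u_t$. By \eqref{eq:c}, each $c\in C$ occurs in $O(1)$ windows. If $i$ and $j$ are the first and last windows in which $b\in B$ occurs, we call $S(b)=\{i+2,\dots,j-2\}$ the \emph{span} of $b$. Let $t$ have the vertex $b'\in B$ and lie in a window of $S(b)$. Then $t$ lies between two triangles with vertex $b$. We apply \eqref{eq:mono} twice, and we use that \eqref{eq:b} vanishes for these two triangles, to get
\begin{equation}\label{eq:squeeze}
\varphi_b(t)/\kappa_B=O(\eta+\max\{0,\sigma_{b'}-\sigma_b\}).
\end{equation}

The \emph{type} of a vertex with non-empty span is $\lfloor\log_2|S(b)|\rfloor$, so there are $O(\log m)$ types. We say $b$ \emph{dominates} $b'$ if they have the same type and $\sigma_b\ge\sigma_{b'}+1/m$. In this case, $b'$ occurs in at most two windows of $S(b)$. To see this, let $t,t'$ be triangles with vertex $b'$ in such windows. By \eqref{eq:squeeze}, the expression \eqref{eq:b} is $O(\eta)$ for both vertices and both triangles. Hence, $(\sigma_b-\sigma_{b'})(u_t-u_{t'})=O(\eta)$, which gives $|u_t-u_{t'}|=O(\eta m)<1/m$.

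Call a triangle with vertex $b'\in B$ \emph{rare} if its window lies outside $S(b')$ or inside the span of a vertex that dominates $b'$. The spans of dominating vertices have the same length as $S(b')$ up to a factor of two, so $O(1)$ of them suffice to cover the part of $S(b')$ that they cover together. It follows that the rare triangles of $b'$ lie in $O(1)$ windows.

\emph{The partition.} We group the rare triangles by their windows. Each vertex of $B\cup C$ occurs in $O(1)$ of these groups. By \eqref{eq:c}, each group has $\kappa_C$ smaller by a factor $\Omega(m)$.

We group the other triangles by the square of a grid of mesh $1/m$ that contains $(\sigma_b,\tau_b)$, in which $b$ is their vertex in $B$. Each $b$ occurs in at most one of these groups. Subtracting \eqref{eq:b} for two vertices of a group shows that the group has $\kappa_B$ smaller by a factor $\Omega(m)$. Finally, let $t,t'$ be triangles in the same window that are not rare and whose vertices $b,b'\in B$ have the same type. Neither vertex dominates the other, so $|\sigma_b-\sigma_{b'}|<1/m$. By \eqref{eq:squeeze}, $\varphi_b(t')=O(\kappa_B/m)$, while $\varphi_{b'}(t')=0$. Now \eqref{eq:b} gives $\tau_b-\tau_{b'}=O(1/m)$. Each window therefore meets $O(\log m)$ of the groups, and so does each $c\in C$.
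\end{proof}

\begin{lemma}[Stack Lemma]\label{lem:stack}
For every $\varepsilon>0$ there is $\eta>0$ such that every $(\eta,M)$-stack has $O(M^\varepsilon\sqrt{|A||B||C|})$ triangles.
\end{lemma}

\begin{proof}
If one class is a single vertex, say $|A|=1$, then edge-disjointness gives $|\Stack|\le\min\{|B|,|C|\}\le\sqrt{|A||B||C|}$. Otherwise, all three values of $\kappa$ lie in $[1/M,M]$, and we apply the Splitting Lemma after renaming the classes. By the Cauchy--Schwarz inequality, the parts satisfy
\[
\sum_i\sqrt{|A_i||B_i||C_i|}
\le\sqrt{|A|\sum\nolimits_i|B_i|\sum\nolimits_i|C_i|}
=O(\log m)\sqrt{|A||B||C|}.
\]
We repeat within each part. The recursion has depth $1+O(\log M/\log m)$, so it loses a factor $O(\log m)\,M^{O(\log\log m/\log m)}$. It remains to choose $m$ large and $\eta=m^{-3}$.
\end{proof}

\subsection{From polytopes to stacks}
Convexity allows us to split an arbitrary family of triangles into few stacks.

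\begin{theorem}[Triangle Theorem]\label{thm:triangles}
Let $Y\subseteq\Z^4\cap[-\Phi,\Phi]^4$ consist of $n$ points, any five affinely independent. For every $\varepsilon>0$, a family of pairwise edge-disjoint $2$-faces of $\conv Y$ has $O_\varepsilon(n^{27/14}\Phi^\varepsilon)$ members.
\end{theorem}

\begin{proof}
Take $\eta$ from the Stack Lemma, and let $\eta'$ be a small constant multiple of $\eta$.

\emph{Separating the vertices.} Let $r=n^{1/14}$. By the $\varepsilon$-net theorem \cite{HW}, there is a set $R\subseteq Y$ of $O(r\log r)$ points, at least five, that meets every open half-space with more than $n/r$ points of $Y$. Each of the $O(r^2\log^2r)$ facets of $\conv R$ gives an affine function that is non-negative on $R$ and has integer coefficients bounded by $\Phi^{O(1)}$. For each vertex $x\notin R$ of $\conv Y$, choose one such function with $g_x(x)<0$. We discard the triangles that have a vertex in $R$ or two different vertices $x,x'$ with $g_x(x')<0$. By edge-disjointness, there are $O(nr\log r+n^2/r)$ of them.

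Order the vertices $x_1,x_2,x_3$ of each remaining triangle. We classify the triangles by the three functions $g_i=g_{x_i}$ and by the nine values $g_i(x_j)$ up to a factor $1+\eta'$. This gives $O(r^6\log^6r\,\log^9\Phi)$ classes. We show that each class consists of at most two $(\eta,\Phi^{O(1)})$-stacks, after a change of coordinates. The Stack Lemma then implies the theorem, because $r^6n^{3/2}=n^2/r=n^{27/14}$, $n\le(2\Phi+1)^4$, and $\varepsilon$ is arbitrary.

\emph{Placing the vertices near the corners.} Fix a class, and let $G_{ij}$ be the values $g_i(x_j)$ for one of its triangles, so that $G_{ii}<0<G_{ij}$ for $i\ne j$. For $i=1,2,3$, let $f_i$ be $1+g_i/|G_{ii}|$ divided by $\min_{j\ne i}(1+G_{ij}/|G_{ii}|)$, and let $f_0=1$. For all triangles in the class,
\[
f_i(x_j)=m_{ij}+O(\eta')\,\bar m_{ij},\qquad \bar m_{ij}=\max\{m_{ij},1\},
\]
with fixed numbers that satisfy $m_{0j}=1$, and $m_{ii}=0$ and $\min_{j\ne i}m_{ij}=1$ for $i\geq1$. We claim that three rows of $(m_{ij})$ have a determinant whose absolute value is at least a quarter of each of the six corresponding products of the $\bar m_{ij}$. If all $m_{ij}\le2$, then rows $1,2,3$ have determinant at least $2$, and the products are at most $8$. Otherwise, say $m_{12}>2$ and hence $m_{13}=1$. Then rows $1,3,0$ have determinant $-(m_{12}-1)m_{31}-m_{32}$, and each product is at most $\max\{m_{12}m_{31},m_{32}\}$. This proves the claim.

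By duality for the assignment problem, we can scale these three rows and the three columns so that all $\bar m_{ij}\le1$ and the largest product is $1$. The scaled matrix then has an inverse with entries $O(1)$. Applying the inverse to the three scaled functions gives affine functions $y_1,y_2,y_3$ whose values at $x_j$ form a positive multiple of $e_j+O(\eta')$, for all triangles in the class. Complete them to a basis $y_1,y_2,y_3,z,z'$ of the affine functions on $\R^4$, and divide all five by $y_1+y_2+y_3$. This projective transformation preserves the supporting inequalities among the vertices in the class. Its coefficients can be chosen rational, with numerators and denominators bounded by $\Phi^{O(1)}$. Forgetting $z'$, we get triangles in $\R^3$ that satisfy (a).

For a triangle $t$ and another vertex $x$, the values $\varphi_x(t)$ for the heights $z$ and $z'$ are not both zero, by affine independence. After replacing $z$ by $z+\lambda z'$ for a suitable integer $0\le\lambda\le n^4$, all values $\varphi_x(t)$ are thus non-zero, and (c) holds with $M=\Phi^{O(1)}$.

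\emph{Ordering the triangles.} A function that supports the face $t$ has the form $p_tz+q_tz'-\Lambda_t(y)$, and the admissible pairs $(p_t,q_t)$ form a non-empty open set. We choose them so that $q_t=\pm1$ and the $p_t$ are distinct, and we split the class by the sign of $q_t$. Let $t,t'$ have the same sign, and take a point on each of the two triangles, with the same $y$. Evaluate each supporting function at both points and add the two resulting inequalities. The terms with $z'$ and $\Lambda$ cancel, leaving $(p_t-p_{t'})(L_{t'}(y)-L_t(y))\ge0$. Ordering by decreasing $p_t$ thus gives (b).
\end{proof}

\subsection{Deep tetrahedra}
We return to a set $X$ of $n$ balls with integer data bounded by $n^{O(1)}$.

\begin{definition}[Grid]
A \emph{$p\times q$ grid} consists of distinct balls $a_0,\dots,a_p$ and $b_0,\dots,b_q$ such that
\[
t_{ij}=\{a_i,a_{i+1},b_j,b_{j+1}\}\in\Del(X)\quad\text{for all }0\le i<p,\ 0\le j<q .
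\]
We call $t_{ij}$ a \emph{boundary} tetrahedron if $i\in\{0,p-1\}$ or $j\in\{0,q-1\}$, and an \emph{interior} tetrahedron otherwise. A tetrahedron is \emph{$L$-deep} if it is $t_{LL}$ in some $(2L+1)\times(2L+1)$ grid.
\end{definition}

\begin{theorem}[Grid Theorem]\label{thm:grid}
For every $L\ge1$, all but $O(n^{2-1/15}L^2)$ Delaunay tetrahedra are $L$-deep.
\end{theorem}

\begin{proof}
Write $N_0=n^{2-1/15}$. Take a maximal family of edge-disjoint Delaunay triangles, and let $\Rich$ consist of their edges and of the edges at $\infty$. The Triangle Theorem applies to the lifted points and gives $|\Rich|=O(N_0)$. Every triangle of the $3$-sphere has an edge in $\Rich$. A triangle with two such edges at a vertex $a$ is an edge between two $\Rich$-neighbors of $a$ in the link of $a$. Links are planar, so there are $O(N_0)$ such triangles. Call a tetrahedron \emph{regular} if exactly two of its edges are in $\Rich$ and these are opposite. An irregular tetrahedron contains a triangle with two edges in $\Rich$, so there are $O(N_0)$ of them.

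Let the \emph{degree} of an edge be the number of tetrahedra that contain it, and let $N$ be the number of all tetrahedra. By Euler's relation, there are at least $N-O(N_0)$ edges outside $\Rich$, and their degrees add up to at most $4N+O(N_0)$. If an edge $ab\notin\Rich$ lies only in regular tetrahedra, then its link alternates between $\Rich$-neighbors of $a$ and of $b$, so its degree is even. Hence, only $O(N_0)$ edges outside $\Rich$ have degree three. It follows that the degrees different from four add up to $O(N_0)$. Call a tetrahedron \emph{good} if it is regular and each of its four edges outside $\Rich$ lies in exactly four tetrahedra, all regular. All but $O(N_0)$ tetrahedra are good.

A \emph{horizontal step} takes an ordered tetrahedron $(a,a',b,b')$ to its neighbor $(a',a'',b,b')$, and a \emph{vertical step} takes it to its neighbor $(a,a',b',b'')$. Both steps are bijections. For a good tetrahedron with $aa',bb'\in\Rich$, they preserve this labeling of the edges in $\Rich$, and they commute because $a'b'$ has degree four. The same holds for their inverses. Start at a regular tetrahedron, and make $i$ horizontal and then $j$ vertical steps. For all but $O(N_0L^2)$ starting points, the results are good for all $|i|,|j|\le L$. They then form an array $t_{ij}$ as in the definition of a grid. The $a_i$ are consecutive in the link of an edge in $\Rich$ of the starting tetrahedron, and so are the $b_j$. They are distinct unless one of these two edges has degree at most $2L+1$, which excludes another $O(N_0L)$ starting points. Finally, $a_i\ne b_j$ because the two lie in a common tetrahedron.
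\end{proof}

\section{Inside a Grid}\label{sec:inside}

The \emph{rows} of a $p\times q$ grid are the sets
\[
\{a_0,a_1\},\ \{a_1\},\ \{a_1,a_2\},\ \dots,\ \{a_{p-1}\},\ \{a_{p-1},a_p\},
\]
in this order, and its \emph{columns} are defined in the same way from the $b_j$. A row $I$ and a column $J$ form the \emph{cell} $I\cup J$, which is a Delaunay edge, triangle, or tetrahedron. Two cells are \emph{adjacent} if they are neighbors in a row or a column of this array. A white edge has only white cells around it, so the components of white cells are those of the white graph restricted to the grid. We call the intersection of the one or two balls in a row or column its \emph{body}. A cell is thus black iff the bodies of its row and its column intersect.

\subsection{Checkerboards}
An \emph{$s$-checkerboard} consists of rows $I_k^-,I_k^+$ and columns $J_k^-,J_k^+$, for $1\le k\le s$, such that $I_k^\sigma\cup J_l^\tau$ is black iff $\sigma=\tau$. We require that all balls in $I_k^-\cup I_k^+$ strictly precede those in $I_{k+1}^-\cup I_{k+1}^+$ along the path $a_0,\dots,a_p$, and similarly for the columns.

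\begin{lemma}[Checkerboard Lemma]\label{lem:checker}
There is an absolute constant $s$ such that no grid contains an $s$-checkerboard.
\end{lemma}

\begin{proof}
Suppose there is one for very large $s$. For each of its black cells, fix a \emph{witness} in the intersection of the two bodies. We construct two loops through witnesses and compute their linking number in two ways.

\emph{Separating the witnesses.} The bodies of the $I_k^-$ are disjoint from those of the $J_l^+$. Disjointness is a semi-algebraic relation between the parameters of two bodies, so we can apply part (ii) of the Partition Lemma. Let $W$ be the union of all bodies with parameters in $\Delta$. This set has bounded complexity. After passing to a constant fraction of the indices $k$ and $l$, it contains the bodies of all $J_l^+$ and avoids those of all $I_k^-$. Partition $\R^3$ into $O(1)$ contractible \emph{regions} of bounded complexity, each inside or outside $W$. Then no region contains witnesses of both signs.

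\emph{Two unlinked loops.} For indices $k_1<\dots<k_4$, put $I_i=I_{k_i}^-$ for odd $i$ and $I_i=I_{k_i}^+$ for even $i$. Define $J_1,\dots,J_4$ in the same way from $l_1<\dots<l_4$. The cell $I_i\cup J_j$ is black iff $i$ and $j$ have the same parity, and we write $z_{ij}$ for its witness. Let $R_i$ be the body of $I_i$ minus the bodies of the two rows of the other parity, and define $C_j$ likewise from the columns. Since $z_{ij}$ lies in the body of $J_j$, it avoids the rows of the other parity. Hence, $z_{ij}\in R_i$, and symmetrically $z_{ij}\in C_j$.

For each of the eight sets $R_i,C_j$, consider the condition that its two witnesses lie in one component of its intersection with one region. Color each pair of quadruples by the conditions it satisfies. By the product Ramsey theorem \cite{GRS}, there are many row indices and many column indices on which the color is constant. This color includes all eight conditions. Indeed, fix four rows and $i$. The regions cut $R_i$ into $O(1)$ components in total. Among every second column index, we therefore find two whose witnesses lie in the same component, and we can extend them to a quadruple in which they take the two positions with the parity of $i$. The argument for $C_j$ is symmetric.

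Fix a pair of quadruples of this color. We get a loop $\gamma^+$ that runs through $R_2,C_2,R_4,C_4$, and a loop $\gamma^-$ that runs through $R_1,C_1,R_3,C_3$, each changing sets at the witnesses. Each loop lies in a single region, and the two regions are different. Since $\gamma^+$ contracts within its region, the linking number of $\gamma^+$ and $\gamma^-$ is zero.

\emph{Moving to the centers.} By construction, $\gamma^+$ avoids the four bodies with odd index, and $\gamma^-$ avoids the four with even index. Parametrize each loop so that it pauses at each witness for an open interval of time. To a parameter $\theta$ of $\gamma^\pm$, assign the simplex $Q^\pm(\theta)$ that is the cell of the witness during a pause, and the current row or column otherwise. All balls in $Q^\pm(\theta)$ contain $\gamma^\pm(\theta)$, and $Q^\pm(\theta)$ is contained in the simplices of all nearby parameters.

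Let $z=\gamma^+(\theta)$ and $z'=\gamma^-(\theta')$. Some ball $x\in Q^+(\theta)$ contains $z$ but not $z'$, and some ball $x'\in Q^-(\theta')$ contains $z'$ but not $z$. Thus $\pi_x-\pi_{x'}$ is negative at $z$ and positive at $z'$, which means $\langle x-x',z-z'\rangle>0$. A partition of unity now gives a continuous map $g$ with
\[
g(\theta,\theta')\in\conv Q^+(\theta)-\conv Q^-(\theta'),\qquad
\langle g(\theta,\theta'),\gamma^+(\theta)-\gamma^-(\theta')\rangle>0 .
\]
The convex set in this formula avoids the origin, because $Q^+(\theta)$ and $Q^-(\theta')$ are Delaunay simplices without a common vertex.

Choose centers $a'_i\in I_i$ and $b'_j\in J_j$. Let $\Gamma^+$ and $\Gamma^-$ be the quadrilaterals $a'_2b'_2a'_4b'_4$ and $a'_1b'_1a'_3b'_3$, parametrized so that $\Gamma^\pm(\theta)\in\conv Q^\pm(\theta)$. Straight-line homotopies in $\R^3\setminus\{0\}$ connect $\gamma^+-\gamma^-$ to $g$, and $g$ to $\Gamma^+-\Gamma^-$. The linking number is the degree of this difference map, so $\Gamma^+$ and $\Gamma^-$ have linking number zero as well.

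\emph{The quadrilaterals are linked.} The grid is an embedded $3$-ball, the join of two paths. Up to sign, linking numbers in this ball do not depend on the embedding, so we may straighten the paths to two skew segments. The triangles $a'_2a'_4b'_2$ and $a'_2a'_4b'_4$ then form a disk with boundary $\Gamma^+$. The loop $\Gamma^-$ meets this disk only at $a'_3$. It crosses the disk there, since $b'_3$ lies between $b'_2$ and $b'_4$ while $b'_1$ does not. The linking number is therefore $\pm1$, a contradiction.
\end{proof}

\subsection{Threshold patterns}
A black-and-white array has a \emph{cycle} if there are two rows and two columns whose four cells are black on one diagonal and white on the other. If it has no cycle, then the sets of white cells in the rows are nested. In this case, there are pairwise distinct numbers $\phi(i)$ and $\psi(j)$ such that the cell $(i,j)$ is white iff $\phi(i)<\psi(j)$.

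\begin{lemma}[Threshold Lemma]\label{lem:threshold}
Given such numbers for an array with at most $h$ rows and columns, we can count the components of white cells, and determine which white boundary cells lie in the same component, in time $O(h^{2-c})$, for an absolute constant $c>0$.
\end{lemma}

\begin{proof}
For a white cell $(i,j)$, let $E(i,j)$ be the maximal interval around $i$ on which $\phi<\psi(j)$, and let $F(i,j)$ be the maximal interval around $j$ on which $\psi>\phi(i)$. Call the cell a \emph{root} if $i$ minimizes $\phi$ on $E(i,j)$ and $j$ maximizes $\psi$ on $F(i,j)$. In each component, a cell that maximizes $\psi(j)-\phi(i)$ is a root. Conversely, let $(i,j)$ be a root. A row next to $E(i,j)$ has $\phi>\psi(j)$, so it is black along all of $F(i,j)$, and symmetrically for the columns. The component of the root thus lies in $E(i,j)\times F(i,j)$, where the root is the only maximizer. Each component therefore has exactly one root. Define
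\[
\bar\phi(i)=\min_{i':\,\phi(i')<\phi(i)}\ \max_{[i,i']}\phi,\qquad
\underline\psi(j)=\max_{j':\,\psi(j')>\psi(j)}\ \min_{[j,j']}\psi,
\]
with the usual infinite values for empty ranges. The roots are the cells with $\underline\psi(j)<\phi(i)<\psi(j)<\bar\phi(i)$, and we count them by batching.

It remains to find the roots of the white boundary cells, and by symmetry we may consider the cells $(i,0)$. Let $j$ maximize $\psi$ on $F(i,0)$, and let $i'$ minimize $\phi$ on $E(i,j)$. The cells $(i,0)$, $(i,j)$, $(i',j)$, $(i',0)$ lie in one component. If $i'=i$, then $(i,j)$ is its root. Otherwise $\phi(i')<\phi(i)$, so we know the root already if we process the rows by increasing $\phi$. All intervals and extrema used in this proof are found in time $O(\log h)$ each, by binary search with range extremum queries.
\end{proof}

\subsection{Processing a grid}
Call a cell \emph{hidden} if it lies in none of the first two or last two rows or columns. The hidden cells are exactly the simplices in the grid that are not faces of boundary tetrahedra. Every tetrahedron that contains a hidden cell is interior to the grid.

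\begin{lemma}[Grid Processing Lemma]\label{lem:process}
There is an absolute constant $c>0$ such that for a $p\times q$ grid with $p,q=O(L)$, we can compute the following in time $O(L^{2-c})$: the number of components of white cells, the partition of the white boundary cells by component, and the sum of $(-1)^{\dim Q}$ over the black hidden cells $Q$.
\end{lemma}

\begin{proof}
The sum is computed by batching. For the components, divide the rows and the columns into runs of length $h=\lceil L^{1/(20s)}\rceil$, with $s$ from the Checkerboard Lemma. This divides the array into $O(L^2/h^2)$ blocks. In each block, we count the white cells of every row and column by batching. We then test, again by batching, whether each row with $i$ white cells is white exactly in the $i$ columns with the largest counts. The test succeeds iff the block has no cycle. In this case, it provides $\phi$ and $\psi$, and we apply the Threshold Lemma. The other blocks we search cell by cell, in time $O(h^2)$ each. Finally, we merge the components across the boundaries of the blocks, in time $O(h\log L)$ per block.

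Choose a cycle in each block that has one, and classify it by the positions of its rows and columns within the block and by its black diagonal. There are $O(h^4)$ classes. Each class is a bipartite graph between runs of rows and runs of columns. It contains no $K_{2s,2s}$, since every second run of such a subgraph would give an $s$-checkerboard. By the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}, only $O(h^4L^{2-1/(2s)})$ blocks have a cycle. The total time is $O(L^2h^{-c'}+h^6L^{2-1/(2s)})$, for an absolute constant $c'>0$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

We are left with finding the grids without listing their tetrahedra. Set $H=n^{1/50}$ and $L=\lceil4H\ln n\rceil$, and prepare $P(X)$ as in the Query Lemma, with $m=n^2/H$.

\subsection{Frames}
Sample each ball independently with probability $1/H$, and construct the Voronoi cell of each sampled ball in time $O(n\log n)$. This gives all Delaunay tetrahedra with a sampled vertex, which we call \emph{known}. Their expected number is $O(n^2/H)$.

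A \emph{frame} consists of distinct balls $a_0,\dots,a_p$ and $b_0,\dots,b_q$, with $3\le p,q\le2L+1$, such that exactly $a_0,a_p,b_0,b_q$ are sampled and all boundary quadruples $t_{ij}$ are Delaunay tetrahedra. All of these are known. The ordered tetrahedron $t_{00}$ determines the frame, which we find by turning around the edges $a_0a_1$ and $b_0b_1$ until we meet a sampled ball. Since $t_{00}$ has two sampled vertices, there are $O(n^2/H^2)$ frames in expectation, and we list them with $O(L)$ dictionary operations each. Similarly, each tetrahedron is on the boundary of $O(1)$ frames.

A frame need not be a grid, so we subject it to two tests. Let $v_{ij}$ be the point at which the four functions $\pi_x$ with $x\in t_{ij}$ agree. The \emph{local test} asks whether
\[
\pi_x(v_{ij})\ge\pi_{a_i}(v_{ij})\quad\text{for all }i,j\text{ and }
x\in\{a_0,a_{i-1},a_{i+2},a_p,b_0,b_{j-1},b_{j+2},b_q\},
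\]
omitting indices that are out of range. Every grid passes this test, and batching performs it in time $O(L^{2-c})$.

For the second test, measure height by the first coordinate. For each Voronoi cell that has a lowest point, find this vertex with a query, and follow descending Voronoi edges from it for $(2L+1)^2$ steps or until the path leaves along an unbounded edge. Mark the tetrahedra dual to the vertices on these paths. We \emph{accept} a frame if it passes the local test and none of its boundary tetrahedra is marked.

\begin{lemma}[Frame Lemma]\label{lem:frame}
Every accepted frame is a grid.
\end{lemma}

\begin{proof}
Let $X'$ consist of the balls in the frame. We first show that all $t_{ij}$ belong to $\Del(X')$. Fix $j$, and work in the plane $\pi_{b_j}=\pi_{b_{j+1}}$. Let $h_i$ be the half-plane $\pi_{a_i}\ge\pi_{b_j}$. The points $v_i=v_{ij}$ form a polygonal chain whose edge $v_{i-1}v_i$ lies on the boundary of $h_i$. By the tests with $a_{i-1}$ and $a_{i+2}$, the chain always turns to the same side, namely toward these half-planes. The point $v_0$ is a Voronoi vertex of $X$, so it lies in every $h_i$, and the chain winds monotonically around it. The chain stays in $h_0$, whose boundary contains $v_0$, so it sweeps an angle of at most $\pi$. It thus closes to a convex polygon, and every $v_i$ lies in $h_1,\dots,h_{p-1}$. The half-planes $h_0$ and $h_p$ are covered by the test. The same argument for fixed $i$ takes care of the balls $b_j$.

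We can therefore view the $v_{ij}$ as vertices of $P(X')$. All four neighbors of an interior vertex are again among them. Call $x\in X\setminus X'$ an \emph{intruder} if its half-space excludes some $v_{ij}$. If there is no intruder, we are done. The boundary vertices satisfy all inequalities, so the $v_{ij}$ at which an intruder is violated most is interior. It is a local and hence the global maximum of the violation over $P(X')$. Every other excluded vertex of $P(X')$ is joined to it by a monotone edge path, which cannot pass through a boundary vertex. Hence, an intruder excludes only interior vertices, and the part of $P(X')$ that it cuts off lies in the convex hull, $V$, of the $v_{ij}$.

If there are intruders, then some of them define facets of $P(X)$, and these facets lie in $V$. Let $v$ be the lowest vertex on any of them, and let $x$ be its intruder. The four edge directions at a Voronoi vertex span $\R^3$ positively, so one edge descends from $v$. It is the edge not in the facet of $x$. Its three balls are not intruders, by the choice of $v$. They belong to $X'$, because the inequalities of all other balls are strict on $V$. The descending edge is thus part of an edge between two of the $v_{ij}$. Below $v$ there are no facets of intruders, so the descending path from $v$ follows such edges as long as it stays at interior vertices. It reaches a boundary vertex within $pq$ steps and marks its tetrahedron. This contradicts the acceptance of the frame.
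\end{proof}

The interior of an accepted frame is a component of the dual graph of $\Del(X)$ without the known tetrahedra. Two such interiors are therefore equal or disjoint. We store the $O(L)$ triangles that separate each interior from its boundary, and we use them to keep only one frame for each interior.

\subsection{The search}
Starting from the known tetrahedra and one arbitrary tetrahedron, we search the dual graph of $\Del(X)$, with one query per step, and without crossing a stored triangle. Since the graph is connected and each interior is surrounded by known tetrahedra, we visit exactly the tetrahedra that are not interior to an accepted frame.

\begin{lemma}[Search Lemma]\label{lem:search}
The expected number of visited tetrahedra is $O(n^2/H)$.
\end{lemma}

\begin{proof}
The bound holds for the known tetrahedra. By the Grid Theorem, it also holds for those that are not $L$-deep. Let $t_{LL}$ be $L$-deep. With probability at least $1-4n^{-4}$, there is a sampled ball in each of the four sequences of $L$ balls that extend it in its grid. If $t_{LL}$ is not known, then the nearest four of them bound a frame that is a grid and has $t_{LL}$ in its interior. This frame is accepted unless a boundary tetrahedron is marked. There are $O(nL^2)$ marks, so the grids rejected in this way contain only $O(nL^4)$ tetrahedra.
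\end{proof}

\subsection{Computing the homology}
We now have all the pieces for the first main result.

\begin{proof}[Proof of the Subquadratic Homology Theorem]
Perturb the input, find the accepted frames, run the search, and apply the Grid Processing Lemma to each accepted frame.

Every Delaunay simplex is either a face of a visited tetrahedron or a hidden cell of exactly one accepted frame. We obtain $\chi$ by listing the black simplices of the first kind and adding the sums computed for the frames. For the white graph, take the white visited tetrahedra, one node for all tetrahedra at $\infty$, and the white triangles between them. Join the boundary tetrahedra of each frame that lie in the same component of the frame. Count the components of the resulting graph, and add the number of components of the frames that contain no boundary cell. The result is $\beta_2+1$. With $\beta_0$ from batching, we also have $\beta_1$. By the Collapsing Theorem, these are the ranks of the homology groups of the union.

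We make $O(n^2/H+nL^2)$ queries in expectation, each in time $O(n^\varepsilon\sqrt H)$. The total expected time is
\[
O\big(n^{2+\varepsilon}/\sqrt H+(n^2/H^2)\,L^{2-c}\log n+n^{2-c}\big)=O(n^{2-2\delta}),
\]
for an absolute constant $\delta>0$. The exponent $C$ enters only the implied constant, through the choice of $\varepsilon$ in the Triangle Theorem. Stopping after ten times this bound and taking the majority of $O(\log n)$ independent runs gives the stated time and probability.
\end{proof}

\section{Even Dimensions}\label{sec:lower}

An instance of \emph{$k$-Orthogonal Vectors} consists of $k$ lists of $N$ vectors in $\{0,1\}^D$. For a tuple with one vector from each list, let $m$ be the number of coordinates at which all $k$ vectors equal $1$. The task is to decide whether some tuple has $m=0$. Under SETH, this cannot be done in time $N^{k-\varepsilon}D^{O(1)}$, for any $k\ge2$ and $\varepsilon>0$ \cite{Wil}. We turn every tuple into a channel that is blocked in $m$ places.

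\subsection{Channels}
For the $j$-th vector $u$ of the $i$-th list and for $1\le l\le D$, we create two \emph{sites} $s$ of family $i$. They have $\xi_s=12j\pm4$, $l_s=l$, and
\[
f_s=-16k+\tfrac18\big(1-\tfrac1{2k}-u_l\big).
\]
There are $n=2kND$ sites. For $x\in\R^k$ and $\zeta\in\R$, define
\[
F_i(x_i,\zeta)=\min_{s\text{ in family }i}\big(k(x_i-\xi_s)^2+(\zeta-l_s)^2+f_s\big),
\]
and let $\Omega\subseteq\R^{k+1}$ be the set on which $\sum_iF_i>0$.

\begin{lemma}[Channel Lemma]\label{lem:channel}
The number of bounded components of $\Omega$ is the sum of $\max\{m-1,0\}$ over all tuples.
\end{lemma}

\begin{proof}
From a point of $\Omega$ outside the open box $(8,12N+4)^k\times(1,D)$, we can move to infinity along one coordinate while $\sum_iF_i$ increases. Within the closed box, $F_i\le3/8$. If $x_i$ has distance at least $2$ from every multiple of $12$, then $F_i\le-12k+3/8$, and the point is not in $\Omega$. If $|x_i-12j|<2$, then
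\[
F_i=k(4-|x_i-12j|)^2-16k+G_u(\zeta),\quad
G_u(\zeta)=\min_l\Big((\zeta-l)^2+\tfrac18\big(1-\tfrac1{2k}-u_l\big)\Big),
\]
in which $u$ is the $j$-th vector of the list. This increases as $x_i$ moves to $12j$. The bounded components of $\Omega$ thus correspond to the tuples together with the maximal intervals in $[1,D]$ on which the sum of their $k$ functions $G_u$ is positive and which contain neither $1$ nor $D$.

Let $l$ be an integer nearest to $\zeta$. If some vector of the tuple has $u_l=0$, then the sum is at least $1/16$. Otherwise, it equals $k(\zeta-l)^2-1/16$. The sum is therefore non-positive on $m$ disjoint intervals, which leave $\max\{m-1,0\}$ gaps between them.
\end{proof}

\subsection{Realization by congruent balls}
Let $\nu_1,\dots,\nu_k\in\R^{k-1}$ be the unit vectors to the vertices of a regular simplex centered at the origin. For a site $s$ of family $i$, write $\nu_s=\nu_i$, and set
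\[
o_s=(k\xi_se_i,l_s)\in\R^{k+1},\qquad c_s=k\xi_s^2+l_s^2+f_s .
\]
For $v=(x,\zeta)$, put $p_s(v)=\|v\|^2-2\langle o_s,v\rangle+c_s$, and consider the convex set
\[
D_s=\{(y,v)\in\R^{k-1}\times\R^{k+1}\mid p_s(v)\le\langle y,\nu_s\rangle\}.
\]

\begin{proof}[Proof of the Even Dimension Theorem]
As $y$ varies, the $k$ numbers $\langle y,\nu_i\rangle$ take all values with sum zero. The $y$ for which $(y,v)$ avoids all $D_s$ thus form an open simplex. It is non-empty iff the minima of $p_s(v)$ over the $k$ families have a positive sum, and expanding the squares shows that this sum equals $\sum_iF_i$. The complement of $\bigcup_sD_s$ therefore has as many bounded components as $\Omega$. By Alexander duality and the Nerve Theorem, this number is $\beta_{2k-1}$ of the nerve of the $D_s$.

Call a probability vector on a set $Q$ of sites \emph{balanced} if it gives weight $1/k$ to each family. By the minimax theorem, $Q$ belongs to the nerve iff
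\[
\mu_\infty(Q)=\max_{\lambda\text{ balanced}}\Big(\sum\lambda_sc_s-\Big\|\sum\lambda_so_s\Big\|^2\Big)\le0,
\]
where $\mu_\infty(Q)=-\infty$ if $Q$ misses a family. For $|Q|\le2k+1$, the finite values are rational with denominators $n^{O(1)}$, so the positive ones exceed $2g$ for some $g=n^{-O(1)}$.

Now take the balls of radius $R$ with centers $(\rho_s\nu_s,o_s)$, where
\[
\rho_s^2+\|o_s\|^2-R^2=c_s-g .
\]
Let $M=n^{O(1)}$ bound all $|c_s|$ and $\|o_s\|^2$, so that $\rho_s=R+O(M/R)$. By \eqref{eq:mu},
\[
\mu(Q)+g=\max_\lambda\Big(\sum\lambda_sc_s-\Big\|\sum\lambda_so_s\Big\|^2-\Big\|\sum\lambda_s\rho_s\nu_s\Big\|^2\Big).
\]
If the weights of the families differ from $1/k$ by at most $\theta$, with equality for one of them, then the last norm is $\Theta(R\theta)+O(M/R)$. If $Q$ meets every family, then balancing $\lambda$ changes the first two terms by $O(M\theta)$. Hence, $\mu(Q)=\mu_\infty(Q)-g+O(M^2/R^2)$ in this case. If $Q$ misses a family, then $\theta\ge1/k$ and $\mu(Q)\le-1$ for large $R$. For a suitable integer $R=n^{O(1)}$, we thus get $\mu(Q)\le-g/2$ for all $Q$ in the nerve, and $\mu(Q)\ge g/2$ for all other $Q$, whenever $|Q|\le2k+1$. By Helly's Theorem, the \v Cech complex of the balls equals the nerve. This remains true after rounding the centers to multiples of $n^{-O(1)}$ and scaling to integers.

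By the Channel Lemma, the union of the balls has
\[
\beta_{2k-1}=\sum_{\text{tuples}}m\;-\;N^k\;+\;\#\{\text{tuples with }m=0\}.
\]
The first term is the sum, over the $D$ coordinates, of the product of the numbers of vectors in the $k$ lists that have a $1$ at this coordinate. It can be computed in time $O(ND)$. Counting the voids in time $O(n^{k-\varepsilon})$ would therefore solve $k$-Orthogonal Vectors in time $N^{k-\varepsilon}D^{O(1)}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the size of the Delaunay triangulation is not a barrier to computing the homology of a union of balls in $\R^3$, while under SETH it is one in every even dimension from four on. The two proofs point to the same cause. In $\R^4$, the two lists of vectors have a spare coordinate, $\zeta$, along which they can be compared entry by entry. In $\R^3$, the Checkerboard Lemma shows that the rows and columns of a grid interact mostly through a single comparison. Does a similar saving exist for counting voids in every odd dimension?

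The bound on the size of the input numbers is essential to our proof of the Triangle Theorem, whereas Section~\ref{sec:inside} does not need it. Does the Triangle Theorem hold with a polynomial saving for arbitrary real coordinates? It would also be interesting to know the true exponent of the problem in $\R^3$.

Finally, our algorithm treats one set of radii at a time. A persistence diagram can have quadratically many points, but often it has far fewer. Can the diagram of the \v Cech filtration in $\R^3$ be computed in subquadratic time whenever it has subquadratic size?

\end{document}
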